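\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\bX}{\boldsymbol X}\newcommand{\bM}{\boldsymbol M}
\newcommand{\bI}{\boldsymbol I}\newcommand{\bV}{\boldsymbol V}
\newcommand{\bu}{\boldsymbol u}\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}\newcommand{\be}{\boldsymbol e}
\newcommand{\bzero}{\boldsymbol 0}
\newcommand{\tbu}{\widetilde{\boldsymbol u}}
\newcommand{\tbB}{\widetilde{\boldsymbol B}}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
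\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\title{Necessary and sufficient conditions in limit theorems for projections of supercritical multi-type continuous state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming only the logarithmic moment conditions needed for a non-degenerate growth limit, we study the projection of a supercritical irreducible multi-type continuous state branching process with immigration on a non-Perron eigenvector. In each of the three classical regimes we find the necessary and sufficient moment condition for the usual limit theorem. Outside the regime of almost sure convergence, we show that the projection behaves like a randomly indexed sum of explicit independent and identically distributed variables. Every limit law is then a mixture of $\alpha$-stable laws with $\alpha\in[1,2]$. We determine the domains of attraction for all $\alpha\in(1,2]$, which gives a criterion for asymptotic mixed normality, and we show that the corresponding criterion is false for $\alpha=1$. Below the boundary between the regimes, we also prove a limit theorem with random scaling in which even the logarithmic conditions are dropped.
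\end{abstract}

\section{Introduction}

Linear functionals that annihilate the leading term of a supercritical multi-type branching process obey a well-known trichotomy. Let $s>0$ be the growth rate, and project the process on an eigenvector whose eigenvalue $\lambda$ has real part $a<s$. If $a>s/2$, the projection multiplied by $\ee^{-\lambda t}$ converges almost surely. If $a=s/2$ or $a<s/2$, it is asymptotically mixed normal on the scale $t^{1/2}\ee^{st/2}$ or $\ee^{st/2}$, respectively. This goes back to Kesten and Stigum \cite{KS} in discrete time and to Athreya \cite{Ath} in continuous time, and Janson \cite{Jan} gave a functional version. It has been extended to superprocesses by Ren, Song and Zhang \cite{RSZ}, to non-local branching Markov processes by Dean and Horton \cite{DH}, and to Crump--Mode--Jagers processes by Iksanov, Kolesko and Meiners \cite{IKM} and by Kolesko, Ko{\l}odziejska and Meiners \cite{KKM}. All these results assume at least second moments.

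For multi-type continuous state and continuous time branching processes with immigration (CBI processes), the trichotomy is Theorem 3.1 of Barczy, Palau and Pap \cite{BPP}. For $a\le s/2$ they assume fourth moments for the branching mechanism, second moments for the immigration mechanism and an integrable initial value. For $a>s/2$ they assume moments of order $s/a$ for the branching and of order one for the immigration; what happens without the former was left open in \cite{BPP0}. In the absence of immigration, second moments are known to suffice: the theorem of Yang \cite{Yang} on non-local superprocesses covers $a<s/2$ and, under a hypothesis on extinction, $\lambda=s/2$.

Less is known when the variance is infinite. Heyde \cite{Hey} obtained stable fluctuations for single-type Galton--Watson processes, and Asmussen \cite{Asm} studied rates of convergence under moments of order less than two. Marks and Mi{\l}o\'s \cite{MM} and Ren, Song, Sun and Zhao \cite{RSSZ,RSSZ2} proved stable versions of the trichotomy for branching Ornstein--Uhlenbeck systems and for the corresponding superprocesses. These stable limit theorems start from a reproduction mechanism that is assumed to be of stable type.

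Our aim is to replace sufficient conditions by necessary and sufficient ones. We assume an $x\log x$ moment for the branching and a logarithmic moment for the immigration. These are exactly the conditions under which the mixing variable $W$ of the trichotomy exists and is not zero. We prove the following.
\begin{itemize}
\item Each of the three classical limit theorems holds if and only if the \emph{projected} branching jumps have a finite moment of order $s/a$ (for $a>s/2$) or $2$ (for $a\le s/2$). Otherwise the scaled projection is not even tight (Theorem \ref{T1}).
\item Outside the regime of almost sure convergence, the projection is asymptotically equivalent in law to a randomly indexed sum of independent copies of one explicit variable $\zeta$. No regularity of tails is needed (Theorem \ref{T2}).
\item In that situation every limit law, under any deterministic scaling, is that of $W^{1/\alpha}Z$ with $Z$ strictly $\alpha$-stable and $\alpha\in[1,2]$. For $\alpha>1$ it occurs if and only if $\zeta$ is attracted to $Z$ (Theorem \ref{T3}), and we express this through the parameters (Theorem \ref{T4}). For $\alpha=1$ the equivalence is false (Proposition \ref{P5}).
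\item With random scaling and $a<s/\alpha$, the logarithmic conditions can be removed too (Theorem \ref{T6}).
\end{itemize}
To our knowledge the converse statements, the comparison with $\zeta$ and the domains of attraction are new even without immigration. We do not determine the domain of attraction for $\alpha=1$.

Let us comment on the method. As in \cite{BPP}, we write the projection as a stochastic integral. Instead of its quadratic variation, we use its exponential martingale, a standard device (see \cite[Chapter VIII]{JS}). Our canonical scale is an analogue of the $K$-function of Klass \cite{Kl}. The main difficulty lies in the converse statements, because the compensator of the large jumps is random and could cancel the fluctuations. We deal with it by freezing the process on a very short time interval, which leads to a differential inequality for the truncated moments (Lemmas \ref{L1} and \ref{L2}). The form $W^{1/\alpha}Z$ is familiar from fixed points of smoothing transformations \cite{DL,AM}, and our treatment of $\alpha=1$ follows the spirit of that theory.

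Section \ref{S2} fixes the setting. The results are stated in Section \ref{S3} and proved in Section \ref{S4}. Appendix \ref{SA} treats the first order growth, and Appendix \ref{SB} contains two lemmas on stochastic integrals.

\section{Preliminaries}\label{S2}

For $\bv\in\CC^d$ and $\bx\in\RR^d$ we write $\ip\bv\bx=\bv^\top\bx$, and $\be_1,\dots,\be_d$ is the standard basis. We identify $\CC$ with $\RR^2$ and put $\theta\cdot y:=\Re(\bar\theta y)$. Positive constants $C,c$ may change from line to line. The relation $U_t=O_\PP(b(t))$ means that $\lim_{k\to\infty}\limsup_{t\to\infty}\PP(|U_t|>kb(t))=0$.

An infinitely divisible complex variable $Z$ has \emph{exponent} $\Phi$ if $\EE\,\ee^{\ii\theta\cdot Z}=\ee^{-\Phi(\theta)}$, with $\Phi$ continuous and $\Phi(0)=0$. We call $Z$ \emph{strictly $\alpha$-stable} if $\Phi\not\equiv0$ and $\Phi(k\theta)=k^\alpha\Phi(\theta)$ for $k>0$. For $\alpha=2$ these are the non-zero centred normal variables; for $\alpha=1$ non-zero constants are included. We use freely the convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sato} and the basic theorems on regular variation \cite[Chapter 1]{BGT}.

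Let $(d,\boldsymbol c,\boldsymbol\beta,\boldsymbol B,\nu,\boldsymbol\mu)$ be admissible parameters as in \cite{BPP}. Thus $\boldsymbol c,\boldsymbol\beta\in\RR_+^d$, the matrix $\boldsymbol B=(b_{i,j})$ has non-negative off-diagonal entries, and $\nu,\mu_1,\dots,\mu_d$ are measures on $\RR_+^d\setminus\{\bzero\}$ with
\[
\int(1\wedge\|\bz\|)\,\nu(\dd\bz)<\infty,\qquad
\int\Bigl(\|\bz\|\wedge\|\bz\|^2+\sum_{j\ne\ell}(1\wedge z_j)\Bigr)\mu_\ell(\dd\bz)<\infty .
\]
Let $\tbB$ have the entries $b_{i,j}+\int(z_i-\delta_{i,j})^+\mu_j(\dd\bz)$. The CBI process with these parameters is the $\RR_+^d$-valued strong solution of
\begin{gather}
\bX_t=\bX_0+\bI_t+\int_0^t\tbB\bX_r\,\dd r+\bM_t,\label{sde}\\
\bM_t:=\sum_{\ell=1}^d\int_0^t\sqrt{2c_\ell X_{r,\ell}}\,\dd\mathcal W_{r,\ell}\,\be_\ell
+\sum_{\ell=1}^d\int_0^t\!\!\int\!\!\int_0^\infty\bz\one_{\{w\le X_{r-,\ell}\}}\widetilde N_\ell(\dd r,\dd\bz,\dd w).\notag
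\end{gather}
Here $\bI$ is a subordinator with drift $\boldsymbol\beta$ and L\'evy measure $\nu$, the $\mathcal W_{\cdot,\ell}$ are Wiener processes, and the $\widetilde N_\ell$ are compensated Poisson measures with intensities $\dd r\,\mu_\ell(\dd\bz)\,\dd w$. These objects and $\bX_0$ are independent. For integrable $\bX_0$ and $\bI_1$ see \cite[Theorem 4.6 and Section 5]{BLP}. In general, replace $\bX_0$ by $\bX_0\one_{\{\|\bX_0\|\le n\}}$ and delete the jumps of $\bI$ of norm greater than $n$. On a bounded interval the resulting solutions agree for all large $n$, and their limit is the required process.

Let $(\cF_t)$ be the augmented filtration generated by $\bX_0$, the \emph{whole} path of $\bI$, and the other noises up to time $t$. Localizing on the $\cF_0$-events $\{\|\bX_0\|+\|\bI_t\|\le n\}$ gives
\begin{equation}\label{mean}
\EE(\bX_t\mid\cF_r)=\ee^{(t-r)\tbB}\bX_r+\int_r^t\ee^{(t-h)\tbB}\,\dd\bI_h,\qquad r\le t.
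\end{equation}
We write $\PP_\bx$ for the law of the process started at $\bx$, and $\PP^\circ_\bx$ for the same with $\bI=\bzero$. By the branching property, $\PP_\bx$ is the convolution of $\PP^\circ_\bx$ and $\PP_\bzero$, and $\bX_t$ is infinitely divisible under each of these laws.

Throughout, the process is \emph{irreducible} and \emph{supercritical}: $\tbB$ is irreducible and its Perron eigenvalue $s$ is positive. It is also \emph{non-trivial}, meaning that $\bX_0$ and $\bI$ do not both vanish almost surely. (Statements about all $\PP_\bx$ may include the trivial process.) Let $\bu$ and $\tbu$ be the strictly positive left and right Perron vectors, with $\sum_\ell\widetilde u_\ell=\ip\bu\tbu=1$. Then
\begin{equation}\label{PF}
\ee^{-st}\ee^{t\tbB}\to\tbu\bu^\top\qquad\text{as }t\to\infty .
\end{equation}
The following extension of results of \cite{BPP0} is proved in Appendix \ref{SA}.

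\begin{Lem}\label{LKS}
The vector $\ee^{-st}\bX_t$ converges almost surely to a finite limit that is not almost surely zero if and only if
\begin{equation}\tag{KS}\label{KS}
\sum_{\ell=1}^d\int_{\|\bz\|>1}\|\bz\|\log\|\bz\|\,\mu_\ell(\dd\bz)<\infty
\quad\text{and}\quad\int_{\|\bz\|>1}\log\|\bz\|\,\nu(\dd\bz)<\infty .
\end{equation}
The limit is then $W\tbu$ with a random variable $W\ge0$, and $\EE^\circ_\bx W=\ip\bu\bx$.
\end{Lem}

Fix an eigenvalue $\lambda\ne s$ of $\tbB$ and a left eigenvector $\bv\in\CC^d$. Then $a:=\Re\lambda<s$ and $\ip\bv\tbu=0$. Put $Y_t:=\ip\bv{\bX_t}$ and $R_t:=\ip\bu{\bX_t}$. By \eqref{sde},
\begin{equation}\label{dec}
Y_t=m_t+\int_0^t\ee^{\lambda(t-r)}\,\dd\ip\bv{\bM_r},\qquad
m_t:=\ee^{\lambda t}Y_0+\int_0^t\ee^{\lambda(t-r)}\,\dd\ip\bv{\bI_r}.
\end{equation}
Let $\pi$ be the image of $\sum_\ell\widetilde u_\ell\mu_\ell$ under $\bz\mapsto\ip\bv\bz$, restricted to $\CC\setminus\{0\}$, and let $\sigma^2:=2\sum_\ell\widetilde u_\ell c_\ell|v_\ell|^2$. Put
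\[
\Psi_\ell(\theta):=c_\ell(\theta\cdot v_\ell)^2+\int\bigl(1-\ee^{\ii\theta\cdot\ip\bv\bz}+\ii\theta\cdot\ip\bv\bz\bigr)\mu_\ell(\dd\bz),\qquad
\Psi:=\sum_{\ell=1}^d\widetilde u_\ell\Psi_\ell .
\]
Let $L$ be a random variable with exponent $\Psi$. It has mean zero and L\'evy measure $\pi$. If $\Psi\equiv0$ then $Y_t=m_t$, so we assume $\Psi\not\equiv0$.

For $x,t>0$ define
\begin{gather*}
Q(x):=\frac{\sigma^2}{x^2}+\int\Bigl(1\wedge\frac{|y|^2}{x^2}\Bigr)\pi(\dd y),\qquad
G(x):=\frac1x\int_x^\infty Q(y)\,\dd y=\frac{\sigma^2}{x^2}+\int g\Bigl(\frac{|y|}x\Bigr)\pi(\dd y),\\
\Lambda_t(x):=\int_0^t\ee^{s(t-r)}G(x\ee^{-ar})\,\dd r,\qquad
\Phi_t(\theta):=\int_0^t\ee^{s(t-r)}\Psi(\ee^{\bar\lambda r}\theta)\,\dd r,
\end{gather*}
where $g(r)=r^2$ for $r\le1$ and $g(r)=2r-1$ for $r\ge1$. The function $\Lambda_t$ decreases strictly and continuously from $\infty$ to $0$. The \emph{canonical scale} $b_*(t)$ is defined by $\Lambda_t(b_*(t))=1$.

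A \emph{scaling function} is a positive Borel function $b$ defined for large $t$. It is \emph{moderate} if, for some $\kappa\in(0,s)$, we have $b(t+h)\le C\ee^{\kappa h}b(t)$ for all large $t$ and all $h\ge0$.

Limit variables $Z$ are always independent of $\cF_\infty$. We say that $U_t\to W^{1/\alpha}Z$ \emph{stably} if $\EE(\eta f(U_t))\to\EE(\eta f(W^{1/\alpha}Z))$ for all bounded $\cF_\infty$-measurable $\eta$ and all bounded continuous $f$.

\section{Results}\label{S3}

We begin with the sharp form of \cite[Theorem 3.1]{BPP}. No assumption is made on $\bX_0$.

\begin{Thm}\label{T1}
Assume \eqref{KS}.
\begin{enumerate}
\item[\rm(i)] Let $a>s/2$. Then $Y_t=O_\PP(\ee^{at})$ if and only if $\int_{|y|>1}|y|^{s/a}\pi(\dd y)<\infty$. In this case $\ee^{-\lambda t}Y_t$ converges almost surely, and also in $L_1$ if $\bX_0$ and $\bI_1$ are integrable.
\item[\rm(ii)] Let $a=s/2$. Then $Y_t=O_\PP(t^{1/2}\ee^{st/2})$ if and only if $\int|y|^2\pi(\dd y)<\infty$. In this case $t^{-1/2}\ee^{-st/2}Y_t\to\sqrt W Z$ stably, where $Z$ is centred normal with
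\[
\EE|Z|^2=\EE|L|^2,\qquad\EE Z^2=\EE(L^2)\one_{\{\Im\lambda=0\}} .
\]
\item[\rm(iii)] Let $a<s/2$. Then $Y_t=O_\PP(\ee^{st/2})$ if and only if $\int|y|^2\pi(\dd y)<\infty$. In this case $\ee^{-st/2}Y_t\to\sqrt WZ$ stably, where $Z$ is centred normal with
\[
\EE|Z|^2=\frac{\EE|L|^2}{s-2a},\qquad\EE Z^2=\frac{\EE L^2}{s-2\lambda}.
\]
\end{enumerate}
\end{Thm}

Here $\EE|L|^2=\sigma^2+\int|y|^2\pi(\dd y)$ and $\EE L^2=2\sum_\ell\widetilde u_\ell c_\ell v_\ell^2+\int y^2\pi(\dd y)$, so $(\Re Z,\Im Z)$ has the covariance matrix $\boldsymbol\Sigma_\bv$ of \cite{BPP}.

Part (i) settles the case where
\begin{equation}\tag{M}\label{M}
a>s/2\qquad\text{and}\qquad\int_{|y|>1}|y|^{s/a}\,\pi(\dd y)<\infty .
\end{equation}
The next theorem covers all other cases at once. Let $\xi$ be exponentially distributed with rate $s$ and independent of $L$, and put
\[
\zeta:=\ee^{\lambda\xi}L .
\]
Since $a<s$, this variable is integrable with mean zero. Let $S_n$ be the partial sums of independent copies of $\zeta$, taken independent of $\cF_\infty$.

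\begin{Thm}\label{T2}
Assume that \eqref{KS} holds and \eqref{M} fails. Let $b$ be a scaling function.
\begin{enumerate}
\item[\rm(i)] If $b_*=O(b)$, then $Y_t=O_\PP(b(t))$, and for all bounded $\cF_\infty$-measurable $\eta$ and bounded continuous $f$,
\[
\EE\Bigl[\eta f\Bigl(\frac{Y_t}{b(t)}\Bigr)\Bigr]-\EE\Bigl[\eta f\Bigl(\frac{S_{\lfloor R_t/s\rfloor}}{b(t)}\Bigr)\Bigr]\to0\qquad\text{as }t\to\infty .
\]
\item[\rm(ii)] Conversely, if $b$ is moderate and $Y_t=O_\PP(b(t))$, then $b_*=O(b)$.
\end{enumerate}
\end{Thm}

For $a>0$ the factor $|\ee^{\lambda\xi}|$ has a Pareto law of index $s/a$. This accounts for the transition at $a=s/2$, and for the transition at $a=s/\alpha$ below. We now identify all limit laws.

\begin{Thm}\label{T3}
Assume that \eqref{KS} holds and \eqref{M} fails. Let $b$ be any scaling function.
\begin{enumerate}
\item[\rm(i)] Suppose that $Y_t/b(t)$ converges in distribution under every $\PP_\bx$, and that the limit is non-zero for some $\bx$. Then there are $\alpha\in[1,2]$ with $a\le s/\alpha$ and a strictly $\alpha$-stable $Z$ such that the limit is $W^{1/\alpha}Z$ under every $\PP_\bx$. Moreover, $b(t+h)/b(t)\to\ee^{sh/\alpha}$ for every $h$.
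\item[\rm(ii)] Let $Z$ be strictly $\alpha$-stable with $\alpha\in(1,2]$ and exponent $\Phi$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $S_{\lfloor\ee^{st}/s\rfloor}/b(t)\distr Z$;
\item[\rm(b)] $Y_t/b(t)\to W^{1/\alpha}Z$ stably, for every initial distribution;
\item[\rm(c)] $Y_t/b(t)\distr W^{1/\alpha}Z$ under every $\PP_\bx$;
\item[\rm(d)] $b_*=O(b)$, and $\Phi_t(\theta/b(t))\to\Phi(\theta)$ for all $\theta\in\CC$.
\end{enumerate}
\end{enumerate}
\end{Thm}

To make this explicit, recall that $L$ is attracted to an $\alpha$-stable law, $\alpha\in(1,2]$, precisely when
\begin{equation}\label{DA}
x\Psi(\theta/\gamma(x))\to\Psi_\infty(\theta)\qquad\text{as }x\to\infty,\quad\theta\in\CC,
\end{equation}
for a strictly $\alpha$-stable exponent $\Psi_\infty$ and some function $\gamma$. The latter is regularly varying of index $1/\alpha$, and we take it to be an increasing homeomorphism of $\RR_+$. For real $\bv$, condition \eqref{DA} has the classical meaning: for $\alpha=2$ the function $H$ below is slowly varying, and for $\alpha<2$ the tails of $\pi$ are balanced and regularly varying of index $-\alpha$. Put
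\[
H(x):=\sigma^2+\int(|y|\wedge x)^2\pi(\dd y),\quad
H^*(x):=\int_1^x\frac{H(y)}y\,\dd y,\quad
H_\alpha(x):=\int_{1<|y|\le x}|y|^\alpha\pi(\dd y).
\]
When $a>0$ and $H_\alpha(x)>0$, let $\varsigma_x$ be the image of $H_\alpha(x)^{-1}|y|^\alpha\one_{\{1<|y|\le x\}}\pi(\dd y)$ under $y\mapsto y|y|^{-\lambda/a}$. It is a probability measure on the unit circle.

\begin{Thm}\label{T4}
Assume that \eqref{KS} holds and \eqref{M} fails, and take $\bv$ real if $\lambda=s/2$. Let $\alpha\in(1,2]$. The conditions of Theorem \ref{T3}{\rm(ii)} hold for some $b$ and some strictly $\alpha$-stable $Z$ if and only if one of the following cases occurs.
\begin{enumerate}
\item[\rm(i)] $a<s/\alpha$, and $L$ is attracted to an $\alpha$-stable law. One can take $b(t)=\gamma(\ee^{st})$ and
\begin{equation}\label{Phi}
\Phi(\theta)=\int_0^\infty\ee^{-sr}\Psi_\infty(\ee^{\bar\lambda r}\theta)\,\dd r .
\end{equation}
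\item[\rm(ii)] $\alpha=2$, $a=s/2$, and $H^*$ is slowly varying. One can take $b(t)\to\infty$ with $b(t)^2\sim\frac2s\ee^{st}H^*(b(t))$. Then $\EE|Z|^2=1$, and $Z$ is real if $\lambda$ is real and rotation invariant otherwise.
\item[\rm(iii)] $\alpha<2$, $a=s/\alpha$, $H_\alpha$ is slowly varying, and $\varsigma_x$ converges weakly as $x\to\infty$ to a law $\varsigma$, which is uniform if $\lambda\notin\RR$. One can take $b(t)\to\infty$ with $b(t)^\alpha\sim\ee^{st}H_\alpha(b(t))$. Then $Z$ has L\'evy measure $a^{-1}\varrho^{-1-\alpha}\dd\varrho\,\varsigma(\dd\omega)$ in polar coordinates.
\end{enumerate}
\end{Thm}

\begin{Rem}
On the line $a=s/2$, mixed normality can hold although $L$ lies in no domain of attraction. Take $\sigma=0$ and $\pi=\sum_{k\ge1}2^kx_k^{-2}\delta_{x_k}$ with $x_k=\ee^{k^2}$. On $[x_k,x_{k+1}]$, $k\ge2$, we have $H\le C2^k$ and $H^*\ge(2k-1)2^{k-1}$. Thus $H/H^*\to0$, so $H^*$ is slowly varying. However, $H(x_k/2)/H(x_k)\to5/8$, and the tail of $\pi$ is not regularly varying. This $\pi$ arises for $\tbB=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ and $\bv=(1,-1)^\top$, with jumps in the direction $\be_1$.
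\end{Rem}

The range of $\alpha$ cannot be improved in either part of Theorem \ref{T3}.

\begin{Pro}\label{P5}
There is a three-type process without immigration that satisfies \eqref{KS} and has two left eigenvectors $\bv,\bv'$ for $\lambda=0$ with the following properties. For $\bv'$, the case $\alpha=1$ of Theorem \ref{T3}{\rm(i)} occurs. For $\bv$, there is a scaling function $b$ such that $S_{\lfloor\ee^{st}/s\rfloor}/b(t)$ converges in distribution to a symmetric Cauchy law, while $Y_t/b(t)$ is not tight.
\end{Pro}

Our last result allows arbitrary admissible parameters. For $\int|y|^2\pi(\dd y)<\infty$ and $\gamma(x)=\sqrt x$ it extends part (iii) of the random scaling theorem of \cite{BPP}.

\begin{Thm}\label{T6}
Do not assume \eqref{KS}. The event $\cS:=\{R_t\to\infty\}$ has positive probability. Suppose that \eqref{DA} holds with $\alpha\in(1,2]$ and that $a<s/\alpha$. Then, under $\PP(\cdot\mid\cS)$,
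\[
\one_{\{R_t>0\}}\frac{Y_t-m_t}{\gamma(R_t)}\distr Z\qquad\text{as }t\to\infty,
\]
where $Z$ has the exponent \eqref{Phi}. The centring $m_t$ can be omitted if $\nu(\{\bz:|\ip\bv\bz|>x\})=o(1/\log x)$ as $x\to\infty$.
\end{Thm}

\section{Proofs}\label{S4}

We first record some elementary facts. We have $0<Q\le G$, and $xG(x)\downarrow0$ and $x^2G(x)\uparrow\EE|L|^2\le\infty$ as $x\to\infty$. For $k\ge1$,
\begin{equation}\label{scal}
k^{-2}Q(x)\le Q(kx)\le Q(x),\qquad k^{-2}G(x)\le G(kx)\le k^{-1}G(x).
\end{equation}
Consequently
\begin{equation}\label{bstar}
b_*=O(b)\iff\Lambda_t(b(t))=O(1),\qquad\text{and}\qquad\ee^{st}G(x)\le C\Lambda_t(x)\quad(t\ge1).
\end{equation}
Differentiating $\Psi_\ell$ under the integral sign, and averaging $1-\cos$ over a disc, gives
\begin{gather}
|\Psi_\ell(\theta/x)-\Psi_\ell(\theta'/x)|\le C(1+|\theta|+|\theta'|)\,|\theta-\theta'|\,G(x),\label{lip}\\
\int_{|\theta|\le1}\Re\Psi(\theta/x)\,\dd\theta\ge cQ(x).\label{low}
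\end{gather}
In particular, if $b_*=O(b)$, the functions $\Phi_t(\cdot/b(t))$, $t$ large, are uniformly Lipschitz on bounded sets. Let $\Lambda_t^Q$ be defined as $\Lambda_t$, with $Q$ in place of $G$. Since $xG'(x)=-G(x)-Q(x)$, integrating the derivative of $r\mapsto\ee^{s(t-r)}G(x\ee^{-ar})$ over $[0,t]$ yields
\begin{equation}\label{parts}
(s-a)\Lambda_t(x)\le a\Lambda_t^Q(x)+\ee^{st}G(x).
\end{equation}
Next,
\begin{equation}\label{Mint}
\eqref{M}\iff\int_0^\infty\ee^{sr}G(\ee^{ar})\,\dd r<\infty .
\end{equation}
Indeed, for $a\le s/2$ the integral diverges because $G(x)\ge c(1\wedge x^{-2})$. For $p:=s/a\in(1,2)$ it equals $a^{-1}\int_1^\infty x^{p-1}G(x)\,\dd x$, and $\int_1^\infty x^{p-1}g(|y|/x)\,\dd x$ is comparable to $|y|^2\wedge|y|^p$.

Finally, under the second condition in \eqref{KS}, for each $\varepsilon>0$ only finitely many jumps of $\bI$ satisfy $\|\Delta\bI_r\|>\ee^{\varepsilon r/2}$. Hence
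\begin{equation}\label{imm}
\int_0^\infty\ee^{-\varepsilon r}\,\dd\ip\bu{\bI_r}<\infty\quad\text{almost surely, for all }\varepsilon>0 .
\end{equation}

\begin{proof}[\bf Proof of part (i) of Theorem \ref{T2}]
Write $b=b(t)$.

\step1 By \eqref{scal} and \eqref{Mint}, for each $k\ge1$ we have $\Lambda_t(k\ee^{at})\ge k^{-2}\int_0^t\ee^{sr}G(\ee^{ar})\,\dd r\to\infty$. Also $G(b_*(t))\le C\ee^{-st}$ by \eqref{bstar}. Therefore
\begin{equation}\label{big}
b_*(t)\ee^{-at}\to\infty,\qquad b_*(t)\ge c\ee^{st/2}\quad\text{for large }t.
\end{equation}
By \eqref{imm}, $m_t=O(\ee^{\max(a,s/4)t})$. So $m_t/b\to0$ almost surely.

\step2 Fix $\theta$ and put $A_t:=\sum_\ell\int_0^tX_{r,\ell}\Psi_\ell(\ee^{\bar\lambda(t-r)}\theta/b)\,\dd r$. By \eqref{lip},
\[
|A_t-W\Phi_t(\theta/b)|\le C\int_0^t\|\ee^{-sr}\bX_r-W\tbu\|\,\ee^{sr}G(b\ee^{-a(t-r)})\,\dd r .
\]
The measure $\ee^{sr}G(b\ee^{-a(t-r)})\,\dd r$ on $[0,t]$ has bounded total mass $\Lambda_t(b)$. By \eqref{big}, its mass on any fixed $[0,T]$ tends to zero. So the right-hand side tends to zero almost surely, by Lemma \ref{LKS}.

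Apply Lemma \ref{LB2} to the integrands $\ee^{\lambda(t-r)}b^{-1}\one_{\{r\le t\}}$, along any sequence of times on which the bounded quantity $\Phi_t(\theta/b)$ converges. With \eqref{dec} and Step 1, this gives
\begin{equation}\label{core}
\EE\bigl(\eta\,\ee^{\ii\theta\cdot Y_t/b}\bigr)-\EE\bigl(\eta\,\ee^{-W\Phi_t(\theta/b)}\bigr)\to0 .
\end{equation}
For $|\theta|\le1$ it follows that $\limsup_t|1-\EE\,\ee^{\ii\theta\cdot Y_t/b}|\le\EE(2\wedge CW|\theta|)$. By the usual truncation inequality, $Y_t=O_\PP(b)$.

\step3 Put
\begin{equation}\label{chi}
\chi_t(\theta):=\frac{\ee^{st}}s\bigl(1-\EE\,\ee^{\ii\theta\cdot\zeta/b}\bigr)
=\int_0^\infty\ee^{s(t-r)}\bigl(1-\ee^{-\Psi(\ee^{\bar\lambda r}\theta/b)}\bigr)\dd r .
\end{equation}
By \eqref{big} and dominated convergence, the integral over $r>t$ tends to zero. For $r\le t$ the argument of $\Psi$ tends to zero uniformly, so replacing $1-\ee^{-\Psi}$ by $\Psi$ costs $o(\Lambda_t(b))$. Thus
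\begin{equation}\label{chiPhi}
\chi_t(\theta)-\Phi_t(\theta/b)\to0\quad\text{locally uniformly in }\theta .
\end{equation}
Given $\cF_\infty$, the characteristic function of $S_{\lfloor R_t/s\rfloor}/b$ is $(1-s\ee^{-st}\chi_t(\theta))^{\lfloor R_t/s\rfloor}$. Since $\ee^{-st}R_t\to W$, relation \eqref{core} also holds with $S_{\lfloor R_t/s\rfloor}$ in place of $Y_t$. For $\eta\ge0$, the images of $\eta\,\dd\PP$ under the two scaled variables are therefore tight along any sequence $t_n\to\infty$, and they have the same limits along subsequences. This proves the assertion.
\end{proof}

The converse rests on two lemmas.

\begin{Lem}\label{L1}
Assume \eqref{KS}. If $t_n\to\infty$ and $Y_{t_n}=O_\PP(x_n)$, then $x_n\to\infty$ and $\ee^{st_n}Q(x_n)^2=O(G(x_n))$.
\end{Lem}

\begin{proof}
It suffices to prove the bound when $x_n\ge1$. Indeed, the bound is false for $x_n\equiv1$, so it then follows that no subsequence of $(Y_{t_n})$ is tight.

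Suppose that $\rho:=\ee^{st}Q(x)^2/G(x)\to\infty$ along a subsequence, where we drop the index $n$. Put $h:=\rho^{1/4}/(\ee^{st}Q(x))$. Then
\begin{equation}\label{window}
h\ee^{st}Q(x)\to\infty,\qquad h^2\ee^{st}G(x)=\rho^{-1/2}\to0 .
\end{equation}
Since $Q\le G$ and $Q(x)\le Q(1)$, we get $h\to0$ and $h\ee^{st}\to\infty$.

Consider the increments of the terms of \eqref{sde} on $[t-h,t]$. Those of $\bI$ are $O_\PP(1)$, and those of the drift are $O_\PP(h\ee^{st})$ by Lemma \ref{LKS}. Those of $\bM$ are $o_\PP(h\ee^{st})$, by Lemma \ref{LB1} applied to the vectors $\be_j$ and the integrand $(h\ee^{st})^{-1}\one_{(t-h,t]}$. Hence
\[
\sup_{t-h\le r\le t}\|\bX_r-\bX_{t-h}\|=O_\PP(h\ee^{st}).
\]
Let $\bM^\circ$ be defined on $[t-h,t]$ as $\bM$ is, with the same noises, but with $\bX$ frozen at $\bX_{t-h}$. By Lemma \ref{LB1} and the second relation in \eqref{window},
\[
\frac1x\int_{t-h}^t\ee^{\lambda(t-r)}\,\dd\ip\bv{\bM_r-\bM^\circ_r}\to0\quad\text{in probability.}
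\]
By \eqref{dec}, $Y_t-\int_{t-h}^t\ee^{\lambda(t-r)}\dd\ip\bv{\bM_r}$ is $\cF_{t-h}$-measurable. Given $\cF_{t-h}$, the process $\bM^\circ$ has independent increments. Therefore, uniformly in $|\theta|\le1$,
\[
|\EE\,\ee^{\ii\theta\cdot Y_t/x}|\le\EE\exp\Bigl(-\ee^{-st}\min_\ell X_{t-h,\ell}\,D(\theta)\Bigr)+o(1),\qquad
D(\theta):=\ee^{st}\int_0^h\Re\Psi(\ee^{\bar\lambda r}\theta/x)\,\dd r .
\]
Since $\PP(W>0)>0$, there is $\varepsilon>0$ with $\PP(\min_\ell X_{t-h,\ell}\ge\varepsilon\ee^{st})\ge4\varepsilon$ for large $n$. By tightness there is $\delta\in(0,1]$ such that the left-hand side is at least $1-\varepsilon$ for $|\theta|\le\delta$. Thus $\ee^{-\varepsilon D(\theta)}\ge1/2$ for $|\theta|\le\delta$ and large $n$. Integrating $D$ over this disc and using \eqref{low} and \eqref{scal}, we get $h\ee^{st}Q(x)=O(1)$. This contradicts \eqref{window}.
\end{proof}

\begin{Lem}\label{L2}
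Let $b$ be moderate, and suppose that $\ee^{st}Q(x)^2\le CG(x)$ for all large $t$ and all $x\ge b(t)$. Then $\ee^{st}G(b(t))=O(1)$.
\end{Lem}

\begin{proof}
Let $b(t+h)\le C_0\ee^{\kappa h}b(t)$, and put $q:=s/\kappa>1$. For $x\ge C_0b(t)$, write $x=C_0\ee^{\kappa h}b(t)$ and use the hypothesis at time $t+h$. This gives $Q(x)^2\le C\ee^{-st}(b(t)/x)^qG(x)$. Hence
\[
-\frac{\dd}{\dd x}\sqrt{xG(x)}=\frac{Q(x)}{2\sqrt{xG(x)}}\le C\ee^{-st/2}b(t)^{q/2}x^{-(q+1)/2}.
\]
Integrate over $[C_0b(t),\infty)$, and use $xG(x)\to0$ and \eqref{scal}.
\end{proof}

\begin{proof}[\bf Proof of part (ii) of Theorem \ref{T2}]
Lemma \ref{L1} applies to all sequences $t_n\to\infty$ and $x_n\ge b(t_n)$. So the hypothesis of Lemma \ref{L2} holds, and $\ee^{st}G(b(t))=O(1)$.

Suppose that $b_*(t)/b(t)\to\infty$ along a sequence. Along it, $\ee^{st}G(b_*(t))\to0$ by \eqref{scal}, and $Y_t/b_*(t)\to0$ in probability. By \eqref{core} for $b_*$ and $\PP(W>0)>0$, we get $\Re\Phi_t(\theta/b_*(t))\to0$ for each $\theta$. Bounded convergence and \eqref{low} give $\Lambda^Q_t(b_*(t))\to0$. Now \eqref{parts} contradicts $\Lambda_t(b_*(t))=1$.
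\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(i) Suppose \eqref{M} holds. By \eqref{imm}, $\ee^{-\lambda t}m_t$ converges almost surely. By \eqref{Mint} and Lemma \ref{LKS}, $\int_T^\infty\|\bX_r\|G(\ee^{ar})\,\dd r\to0$ almost surely as $T\to\infty$. Lemma \ref{LB1} then shows that $\sup_{t\ge T}|\int_T^t\ee^{-\lambda r}\dd\ip\bv{\bM_r}|\to0$ in probability, which gives almost sure convergence. If $\bX_0$ and $\bI_1$ are integrable, then $\EE\|\bX_r\|\le C\ee^{sr}$ by \eqref{mean}, and the same estimates hold in $L_1$.

If \eqref{M} fails, then $Y_t=O_\PP(\ee^{at})$ is impossible by Theorem \ref{T2}(ii) and \eqref{big}.

(ii) and (iii). Here \eqref{M} fails. Let $b=b(t)$ be the scale in the statement; it is moderate. Since $b\ee^{-ar}\to\infty$ uniformly in $r\le t$, and $x^2G(x)\uparrow\EE|L|^2$, the quantity $\Lambda_t(b)$ tends to $\EE|L|^2$ in case (ii) and to $\EE|L|^2/(s-2a)$ in case (iii). The equivalences follow from Theorem \ref{T2} and \eqref{bstar}.

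If $\EE|L|^2<\infty$, then $\Psi(\theta)=\frac14\bigl(|\theta|^2\EE|L|^2+\Re(\bar\theta^2\EE L^2)\bigr)+o(|\theta|^2)$ as $\theta\to0$. Hence
\[
\Phi_t(\theta/b)=\frac{\ee^{st}}{4b^2}\int_0^t\Bigl(|\theta|^2\,\EE|L|^2\,\ee^{(2a-s)r}+\Re\bigl(\bar\theta^2\,\EE L^2\,\ee^{(2\lambda-s)r}\bigr)\Bigr)\dd r+o(1).
\]
This converges to the exponent $\frac14\bigl(|\theta|^2\EE|Z|^2+\Re(\bar\theta^2\EE Z^2)\bigr)$ of $Z$, and \eqref{core} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of part (i) of Theorem \ref{T3}]
Let $\phi_\bx$ be the characteristic function of the limit under $\PP_\bx$. Fix $\bx_0\ne\bzero$ and put $F(z):=\EE^\circ_{\bx_0}\ee^{-zW}$ for $\Re z\ge0$. This function is continuously differentiable with $F'(0)=-\ip\bu{\bx_0}\ne0$. So there is a half-disc $\mathbb D:=\{\Re z\ge0,\ |z|\le\delta\}$ on which $F$ is injective and $|\EE_\bzero\ee^{-zW}|\ge1/2$. Note that $\EE_{\bx_0}\ee^{-zW}=F(z)\,\EE_\bzero\ee^{-zW}$.

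\step1 By Lemma \ref{L1}, $b(t)\to\infty$. By the Markov property, for $h>0$,
\begin{equation}\label{markov}
\EE_\bx\ee^{\ii\theta\cdot Y_{t+h}/b(t)}\to\EE_\bx\phi_{\bX_h}(\theta).
\end{equation}
For a suitable $\bx$, both $Y_{t+h}/b(t)$ and $Y_{t+h}/b(t+h)$ thus converge in law, the latter to a non-zero limit. Hence $b(t+h)/b(t)$ has a finite limit, which is at least $1$ because $b(t)\to\infty$. By the characterization theorem for regular variation, this limit is $\ee^{\kappa h}$ for some $\kappa\ge0$. Since $\ee^{-st}Y_t\to W\ip\bv\tbu=0$, we have $\kappa\le s$.

\step2 Let $\kappa<s$. By Potter's bounds $b$ is moderate, so $b_*=O(b)$ by Theorem \ref{T2}(ii). By \eqref{big}, $\kappa\ge\max(a,s/2)$.

For small $\theta$ and large $t$ we have $\Phi_t(\theta/b(t))\in\mathbb D$, and \eqref{core} gives $F(\Phi_t(\theta/b(t)))\to\phi_{\bx_0}(\theta)/\phi_\bzero(\theta)$. By injectivity and equicontinuity, $\Phi_t(\cdot/b(t))$ converges uniformly near $0$. By \eqref{chiPhi}, so does $\chi_t$. The identity
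\[
\chi_{t+h}(\theta)=\ee^{sh}\chi_t\bigl(\theta\,b(t)/b(t+h)\bigr)
\]
extends the convergence to all of $\CC$, and shows that the limit satisfies $\Phi(\ee^{\kappa h}\theta)=\ee^{sh}\Phi(\theta)$. Being a continuous limit of exponents, $\Phi$ is an exponent. By \eqref{core}, $\phi_\bx(\theta)=\EE_\bx\ee^{-W\Phi(\theta)}$, so $\Phi\not\equiv0$. This is the assertion with $\alpha=s/\kappa$, and condition (d) holds as well.

\step3 Let $\kappa=s$. By the branching property and infinite divisibility, $\phi_\bzero$ has no zeros and $\phi_\bx(\theta)=\phi_\bzero(\theta)\exp(-\bx^\top\bV(\theta))$, where each $V_\ell$ is an exponent. The second factor is the limiting characteristic function under $\PP^\circ_\bx$. The Markov property gives
\begin{equation}\label{fix}
\exp(-\bx^\top\bV(\theta))=\EE^\circ_\bx\exp\bigl(-\bX_h^\top\bV(\ee^{-sh}\theta)\bigr),\qquad h\ge0 .
\end{equation}
Choose $\varepsilon>0$ with $\PP^\circ_{\bx_0}(\min_\ell X_{h,\ell}\ge\varepsilon\ee^{sh})\ge2\varepsilon$ for large $h$. For $\bx=\bx_0$ and $\theta$ in a small disc, the left-hand side of \eqref{fix} has modulus at least $1-\varepsilon$. Hence $\Re V_\ell(\ee^{-sh}\theta)\le C\ee^{-sh}$ on this disc, that is, $\Re V_\ell(\theta)=O(|\theta|)$ as $\theta\to0$. The symmetrization of the law with exponent $V_\ell$ therefore has tails $O(1/y)$. So this law has all moments of order $q<1$, and
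\begin{equation}\label{Vq}
\|\bV(\theta)\|=O(|\theta|^q)\quad\text{as }\theta\to0,\quad\text{for every }q<1 .
\end{equation}

Fix $\theta$ with $|\theta|=1$. We show that $\bV(r\theta)$ aligns with $\bu$ as $r\downarrow0$. Put $\bw(h):=\bV(\ee^{-sh}\theta)$ and $\bw^\perp:=\bw-(\tbu^\top\bw)\bu$. By \eqref{PF} we can fix $k$ such that $\ee^{k\tbB^\top}$ has norm at most $\ee^{sk}/4$ on the invariant subspace $\{\bw:\tbu^\top\bw=0\}$. Expanding \eqref{fix} to first order, with $\bx=\be_1,\dots,\be_d$ and time $k$, gives
\[
\bw(h)=\ee^{k\tbB^\top}\bw(h+k)+o(\|\bw(h+k)\|)\qquad\text{as }h\to\infty .
\]
So, for any $\varepsilon>0$, the function $\Delta(h):=\|\bw^\perp(h)\|-\varepsilon|\tbu^\top\bw(h)|$ satisfies $\Delta(h)\le\frac12\ee^{sk}\Delta(h+k)$ for all large $h$. Iterate this inequality and use \eqref{Vq} with $\ee^{(1-q)sk}<2$. We obtain $\Delta(h)\le0$ for large $h$. Thus
\[
\bV(r\theta)=\omega(r)(\bu+o(1))\quad\text{as }r\downarrow0,\qquad\omega(r):=\tbu^\top\bV(r\theta).
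\]

Combine this with \eqref{fix} and $\ee^{-sh}\bX_h\to W\tbu$. Whenever $h\to\infty$, $r_h\in[0,1]$ and $z_h:=\ee^{sh}\omega(r_h\ee^{-sh})$ stays bounded, we get
\begin{equation}\label{zh}
F(z_h)-\exp(-\bx_0^\top\bV(r_h\theta))\to0 .
\end{equation}
On the arc $\{z\in\mathbb D:|z|=\delta\}$ the function $F$ stays away from $1$. So there is $r_0\in(0,1]$, independent of $\theta$, such that for large $h$ the continuous curve $[0,r_0]\ni r\mapsto\ee^{sh}\omega(r\ee^{-sh})$ misses this arc. The curve starts at $0$ and has non-negative real part, hence it stays in $\mathbb D$. By \eqref{zh} and injectivity, $\ee^{sh}\omega(r_0\ee^{-sh})$ converges.

Consequently $\bV(r\theta)/r\to\Phi(\theta)\bu$ as $r\downarrow0$ for every $\theta\in\CC$, where $\Phi$ is positively homogeneous of degree one and $|\Phi(\theta)|\le\delta|\theta|/r_0$. As a limit of exponents that is continuous at $0$, $\Phi$ is an exponent. Finally, by \eqref{markov},
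\[
\phi_\bx(\theta)=\phi_\bzero(\ee^{-sh}\theta)\,\EE_\bx\exp\bigl(-\bX_h^\top\bV(\ee^{-sh}\theta)\bigr)\to\EE_\bx\ee^{-W\Phi(\theta)}\qquad\text{as }h\to\infty .
\]
This is the assertion with $\alpha=1$.
\end{proof}

\begin{proof}[\bf Proof of part (ii) of Theorem \ref{T3}]
By \eqref{chiPhi} and \eqref{core}, (d) implies (a) and (b). Clearly (b) implies (c).

Assume (c). The right-hand side of \eqref{markov} is then $\EE_\bx\exp(-\ee^{sh}W\Phi(\theta))$, so $\kappa=s/\alpha<s$. By Step 2 above, (d) holds with some strictly $\alpha$-stable exponent $\Phi'$ in place of $\Phi$, and $F(\Phi'(\theta))=F(\Phi(\theta))$ for small $\theta$. Injectivity and homogeneity give $\Phi'=\Phi$.

Assume (a). Then $\chi_t\to\Phi$ locally uniformly, and $b(t+h)/b(t)\to\ee^{sh/\alpha}$ by convergence of types. So $\widehat b(t):=\max(b(t),\ee^{at})$ is moderate and tends to infinity. For $r\le t$ and $|\theta|\le1$, the numbers $z=\Psi(\ee^{\bar\lambda r}\theta/\widehat b)$ are bounded, so $\Re(1-\ee^{-z})\ge1-\ee^{-\Re z}\ge c\Re z$. By \eqref{chi},
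\[
\Re\Phi_t(\theta/\widehat b)\le C\Re\chi_t(\theta b/\widehat b)\le C,\qquad|\theta|\le1 .
\]
By \eqref{low}, $\Lambda^Q_t(\widehat b)=O(1)$, and in particular $\ee^{st}Q(\widehat b)=O(1)$. Since $Q$ is non-increasing and $Q\le G$, Lemma \ref{L2} gives $\ee^{st}G(\widehat b)=O(1)$. By \eqref{parts} and \eqref{bstar}, $b_*=O(\widehat b)$, and then $b_*=O(b)$ by \eqref{big}. Now \eqref{chiPhi} gives (d).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
We work with condition (d) and write $b=b(t)$ and $B:=b\ee^{-at}$. Under (d) we know that $a\le s/\alpha$, that $B\to\infty$, and that $b(t+h)/b(t)\to\ee^{sh/\alpha}$. In particular, every large $x$ lies in $[b(n),Cb(n)]$ for some large integer $n$. This lets us pass from limits along $x=b(t)$ to limits as $x\to\infty$.

The law with exponent $\Phi_t(\cdot/b)$ has mean zero, and its L\'evy measure $\Pi_t$ is given by
\[
\int f\,\dd\Pi_t=\int_0^t\ee^{s(t-r)}\int f(\ee^{\lambda r}y/b)\,\pi(\dd y)\,\dd r .
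\]

\noindent\emph{The case $a<s/\alpha$.} Assume \eqref{DA}. By \eqref{low}, $xQ(\gamma(x))=O(1)$, so $Q(y)\le C/\gamma^{-1}(y)$ for $y\ge1$. The inverse function $\gamma^{-1}$ is regularly varying of index $\alpha>1$, so by Karamata's theorem $G$ obeys the same bound. Potter's bounds give $s'<s$ with
\begin{equation}\label{potter}
xG(\gamma(x)\ee^{-ar})\le C\ee^{s'r}\quad\text{for large $x$ and all $r\ge0$ with }\ee^{ar}\le\gamma(x).
\end{equation}
For $x=\ee^{st}$ and large $t$ this covers all $r\le t$. Hence $\Lambda_t(\gamma(\ee^{st}))=O(1)$, and dominated convergence gives (d) with the limit \eqref{Phi}. This limit is not identically zero, because $\Re\Psi_\infty$ is non-negative and not identically zero.

Conversely, assume (d). By \eqref{bstar} and \eqref{lip}, the functions $\ee^{st}\Psi(\cdot/b)$ are relatively compact for locally uniform convergence. For $h>0$,
\[
\Phi_t(\theta/b)-\ee^{-sh}\Phi_t(\ee^{\bar\lambda h}\theta/b)=\Bigl(\int_0^h-\int_t^{t+h}\Bigr)\ee^{s(t-r)}\Psi(\ee^{\bar\lambda r}\theta/b)\,\dd r,
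\]
and the second integral tends to zero. So every limit point $\Psi_\infty$ satisfies
\[
\int_0^h\ee^{-sr}\Psi_\infty(\ee^{\bar\lambda r}\theta)\,\dd r=\Phi(\theta)-\ee^{-sh}\Phi(\ee^{\bar\lambda h}\theta).
\]
Differentiating at $h=0$ shows that $\Psi_\infty$ is unique and homogeneous of degree $\alpha$. If it vanished identically, taking the maximal modulus over $|\theta|=1$ would give $\ee^{(a\alpha-s)h}=1$, which is false. Hence $L$ is attracted to an $\alpha$-stable law.

\smallskip\noindent\emph{The case $\alpha=2$, $a=s/2$.} We have $H(x)=x^2Q(x)$, and $H$ is absolutely continuous with $H'(x)=2x\,\pi(|y|>x)$. The substitution $x=b\ee^{-ar}$ gives
\begin{equation}\label{crit}
\Lambda^Q_t(b)=\frac{2(H^*(b)-H^*(B))}{sB^2},\qquad\Pi_t(|z|>1)=\frac{H(b)-H(B)}{sB^2}.
\end{equation}
Under (d), the first quantity tends to $\EE|Z|^2>0$ and the second to $0$. Since $H(B)/B^2=Q(B)\to0$, we get $H(b)/H^*(b)\to0$. By \eqref{scal} and the remark opening the proof, $H(x)/H^*(x)\to0$. As $x(H^*)'(x)=H(x)$, the function $H^*$ is slowly varying.

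Conversely, let $H^*$ be slowly varying. Then $H(x)\le H^*(\ee x)-H^*(x)=o(H^*(x))$, and Karamata's theorem gives $x^2G(x)=x\int_x^\infty H(y)y^{-2}\dd y=o(H^*(x))$. For $b$ as in the statement we have $B^2\sim\frac2sH^*(b)\to\infty$, so $\Lambda_t^Q(b)\to1$ by \eqref{crit}. For $\varepsilon\in(0,1]$,
\[
\int_{|z|>\varepsilon}|z|\,\Pi_t(\dd z)=\frac2{sB^2}\int_B^b\int_{|y|>\varepsilon x}|y|\,\pi(\dd y)\,\dd x\le\frac{2b^2G(b)}{s\varepsilon B^2}\to0 .
\]
Hence $\Lambda_t(b)\to1$, and every limit point of the laws with exponents $\Phi_t(\cdot/b)$ is centred normal with $\EE|Z|^2=1$. For real $\lambda$ it is carried by $\RR$. For $\Im\lambda\ne0$, the number $\EE Z^2$ is a limit point of
\[
\frac1{B^2}\int_0^t\ee^{2\ii r\Im\lambda}\Bigl(2\sum_\ell\widetilde u_\ell c_\ell v_\ell^2+\int_{|y|\le b\ee^{-ar}}y^2\pi(\dd y)\Bigr)\dd r .
\]
Integrating first in $r$, we bound the modulus of this expression by $H(b)/(B^2|\Im\lambda|)\to0$. So (d) holds in both cases.

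\smallskip\noindent\emph{The case $\alpha<2$, $a=s/\alpha$.} As \eqref{M} fails, $H_\alpha(x)\to\infty$. By dominated convergence, $H_\alpha(x)=o(x^\alpha)$. Since $2a>s$, the Gaussian part of $L$ and the jumps with $|y|\le1$ contribute $O(B^{-2})$ to $\Lambda_t(b)$ and to $\Phi_t(\theta/b)$. In both directions of the proof $B\to\infty$, so we may discard them. Put $\tau:=\Im\lambda/a$. The substitution $\varrho=\ee^{ar}|y|/b$ gives
\begin{equation}\label{spiral}
\int f\,\dd\Pi_t=\frac1{aB^\alpha}\int_0^\infty\int_{\varrho B\le|y|\le\varrho b}|y|^\alpha f\bigl(\varrho\,(\varrho b)^{\ii\tau}y|y|^{-\lambda/a}\bigr)\,\pi(\dd y)\,\frac{\dd\varrho}{\varrho^{1+\alpha}} .
\end{equation}
For continuous $f$, the inner integral divided by $B^\alpha$ equals
\begin{equation}\label{inner}
\frac{H_\alpha(\varrho b)}{B^\alpha}\int f\bigl(\varrho\,(\varrho b)^{\ii\tau}\omega\bigr)\,\varsigma_{\varrho b}(\dd\omega)+o(1),
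\end{equation}
locally uniformly in $\varrho>0$.

Under the conditions of (iii), \eqref{inner} tends to $\int f(\varrho\omega)\varsigma(\dd\omega)$. If $|f(z)|\le C(|z|\wedge|z|^2)$, Potter's bounds justify dominated convergence in \eqref{spiral}. The choices $f(z)=g(|z|)$ and $f(z)=1-\ee^{\ii\theta\cdot z}+\ii\theta\cdot z$ give (d).

Conversely, under (d) the measures $\Pi_t$ converge vaguely on $\CC\setminus\{0\}$ to $c\varrho^{-1-\alpha}\dd\varrho\,\varsigma(\dd\omega)$, for some $c>0$ and some probability measure $\varsigma$. Taking $f$ radial, we see that the monotone functions $\varrho\mapsto H_\alpha(\varrho b)/B^\alpha$ converge to the constant $ac$ against test functions, and hence locally uniformly. So $H_\alpha$ is slowly varying. It follows that $\varsigma_{\varrho b}-\varsigma_b\to0$ in total variation, locally uniformly in $\varrho$.

Suppose that $\varsigma_b\to\varsigma'$ and $b^{\ii\tau}\to\omega_0$ along a sequence. By \eqref{spiral} and \eqref{inner}, the rotation of $\varsigma'$ by $\omega_0\varrho^{\ii\tau}$ equals $\varsigma$ for every $\varrho>0$. If $\tau=0$, this says that $\varsigma'=\varsigma$. If $\tau\ne0$, it forces both measures to be uniform. Thus $\varsigma_x\to\varsigma$, as required.
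\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P5}]
Consider the slowly varying functions
\[
h_1(y):=(\log y)^{-6-3\sin\log\log y},\qquad h_2(y):=(\log y)^{-3},
\]
and the measures $\rho_i(\dd y):=y^{-2}h_i(y)\one_{\{y>y_0\}}\dd y$. By Karamata's theorem, $\rho_i((x,\infty))\sim h_i(x)/x$ and $\int_0^xy^2\rho_i(\dd y)\sim xh_i(x)$. Put $J_i(x):=\int_x^\infty y\,\rho_i(\dd y)$. For large $x$,
\[
J_2(x)=\frac1{2(\log x)^2},\qquad J_1(x)=\int_{\log\log x}^\infty\ee^{-(5+3\sin q)q}\,\dd q\ge\frac c{(\log x)^3},
\]
because every interval of length $8$ contains one of length $1$ on which $\sin q\le-2/3$.

Let $\mu_1$ and $\mu_2$ be the images of $\rho_1$ under $y\mapsto(y/2,y/2,0)$ and $y\mapsto(0,0,y/2)$. Let $\mu_3$ be the image of $\rho_2$ under $y\mapsto(y,0,y/2)$. Take $\boldsymbol c=\bzero$, no immigration, and a deterministic $\bX_0\ne\bzero$. For large $y_0$ there is an admissible $\boldsymbol B$ for which all entries of $\tbB$ equal $1$. Then $s=3$, $\widetilde u_\ell=1/3$, \eqref{KS} holds, and $\EE\|\bX_r\|\le C\ee^{3r}$. The vectors $\bv=(1,1,-2)^\top$ and $\bv'=(1,-1,0)^\top$ are left eigenvectors for $\lambda=0$.

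The martingale $Y'_r:=\ip{\bv'}{\bX_r}=X_{r,1}-X_{r,2}$ jumps by $y$ at rate $X_{r,3}\,\rho_2(\dd y)$. Truncate its jumps at $x:=\ee^{3t}t^{-5/2}$. The probability of a larger jump before time $t$ is $O(t^{-1/2})$. The compensated sum of the smaller jumps up to time $r$ has variance $O(\ee^{3r}xt^{-3})$. What remains is the compensator $-J_2(x)\int_0^rX_{h,3}\,\dd h$. Therefore, in probability,
\begin{equation}\label{Yprime}
t^2\ee^{-3t}Y'_t\to-\frac W{162},\qquad t^2\ee^{-3t}\int_0^tY'_r\,\dd r\to-\frac W{486}.
\end{equation}
The first limit proves the assertion on $\bv'$.

For $\bv$, the measure $\pi$ is symmetric and equals $\rho_1/3$ on $(0,\infty)$, and $\zeta=L$. For large $t$ define the continuous function $b=b(t)\to\infty$ by $b=\ee^{3t}h_1(b)$. Then $\log b\sim3t$, and $S_{\lfloor\ee^{3t}/3\rfloor}/b$ converges to a symmetric Cauchy law.

The martingale $Y$ jumps by $y$ at rate $X_{r,1}\rho_1(\dd y)$ and by $-y$ at rate $X_{r,2}\rho_1(\dd y)$. For fixed $k\ge1$ and large $t$, the expected number of jumps of modulus above $kb$ before time $t$ is at most $C/k$. The compensated sum of the jumps of modulus at most $b$ has variance $O(b^2)$. Hence
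\[
Y_t=-J_1(b)\int_0^tY'_r\,\dd r+O_\PP(b).
\]
Along the times at which $\sin\log\log b(t)=1$ we have $b\le C\ee^{3t}t^{-9}$, and so $J_1(b)\ee^{3t}t^{-2}/b\ge ct^4$. By \eqref{Yprime}, $|Y_t|/b(t)\to\infty$ in probability on $\{W>0\}$ along these times.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T6}]
\step1 Let $\delta\in(0,s/2)$. By dominated convergence there is $K_0\ge1$ such that
\[
\frac{2c_\ell u_\ell^2}x+\int\frac{\ip\bu\bz^2}{x+\ip\bu\bz}\,\mu_\ell(\dd\bz)\le\delta u_\ell\qquad\text{for all }x\ge K_0\text{ and all }\ell .
\]
Suppose that $\dd\Gamma_r=sR_r\,\dd r+\dd\ip\bu{\bM_r}$, possibly with the additional increasing term $\dd\ip\bu{\bI_r}$. By It\^o's formula,
\[
\frac1{\Gamma_r}+(s-\delta)\int^r\frac{R_h}{\Gamma_h^2}\,\dd h
\]
is a local supermartingale as long as $\Gamma\ge K_0$.

First take $\Gamma=R$, which has no negative jumps. Started at a time $T$ on $\{R_T>K_0\}$ and stopped when $R$ hits $K_0$, the process $\ee^{(s-\delta)t}/R_t$ is a non-negative supermartingale. Let $E_T:=\{R_t>K_0\text{ for all }t\ge T\}$. Then $\PP(E_T\mid\cF_T)\ge1-K_0/R_T$ on $\{R_T>K_0\}$, and
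\begin{equation}\label{grow}
\inf_{t\ge T}\ee^{-(s-\delta)t}R_t>0\quad\text{almost surely on }E_T .
\end{equation}
So $E_T\uparrow\cS$ up to null sets. By \eqref{mean} and non-triviality, $\EE R_T\to\infty$, where the value $\infty$ is allowed. Hence $\PP(\cS)>0$.

Next take $\Gamma_r=R_r+\ip\bu{\bI_{w+1}-\bI_r}$ for $r\in[w,w+1]$. This process is adapted and ends at $R_{w+1}$. Denote its initial value by $\widehat R_w$. Using the two supermartingales in succession, we get
\begin{equation}\label{back}
\EE\bigl(\one_{E_T}\widehat R_w/R_t\bigr)\le\ee^{-(s-\delta)(t-w-1)},\qquad T\le w\le t-1 .
\end{equation}

\step2 We show that the remote past is negligible. Choose $\delta$ so small that
\[
a^++\delta<\vartheta:=(s-2\delta)(1/\alpha-\delta),
\]
and enlarge $K_0$ so that \eqref{potter} holds for $x\ge K_0$. (The proof of \eqref{potter} did not use \eqref{KS}.) By \eqref{grow}, $\ee^{(a^++\delta)t}=O(\gamma(R_t))$ on $\cS$. For integers $1\le j\le t-T$ put
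\[
D_j:=\int_{t-j}^{t-j+1}\ee^{\lambda(t-j-r)}\,\dd\ip\bv{\bM_r}.
\]
By \eqref{mean}, $\EE(\|\bX_r\|\mid\cF_w)\le C\widehat R_w$ for $r\in[w,w+1]$. Since $\widehat R_w$ is $\cF_w$-measurable, Lemma \ref{LB1} and \eqref{potter} give $\EE(\one_{E_T}|D_j|/\gamma(\widehat R_{t-j}))\le C$. Combine this with \eqref{back} and Markov's inequality. On $E_T$, outside an event of probability at most $C\ee^{-\delta k}$, we have
\[
|D_j|\le\ee^{\delta j}\gamma(\widehat R_{t-j}),\qquad\widehat R_{t-j}\le\ee^{-(s-2\delta)j}R_t\qquad\text{for all }k<j\le t-T .
\]
By Potter's bounds, these inequalities imply
\[
\sum_{k<j\le t-T}|\ee^{\lambda j}D_j|\le C\gamma(R_t)\sum_{j>k}\ee^{(a+\delta-\vartheta)j}.
\]
The rest of $\int_0^{t-k}\ee^{\lambda(t-r)}\dd\ip\bv{\bM_r}$ is an integral over a subinterval of $[0,T+1]$. It is $O(\ee^{at})=o(\gamma(R_t))$ almost surely on $\cS$. Since $E_T\uparrow\cS$, for every $\varepsilon>0$,
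\begin{equation}\label{remote}
\lim_{k\to\infty}\limsup_{t\to\infty}\PP\Bigl(\cS,\ \Bigl|\int_0^{t-k}\ee^{\lambda(t-r)}\dd\ip\bv{\bM_r}\Bigr|>\varepsilon\gamma(R_t)\Bigr)=0 .
\end{equation}

\step3 We turn to the recent past. Fix $k$. Under $\PP_\bx$, as $\|\bx\|\to\infty$, we have $\int_0^k\|\bX_r\|\dd r=O_\PP(\|\bx\|)$ by \eqref{mean}. Lemma \ref{LB1}, applied to the vectors $\be_j$, gives $\sup_{r\le k}\|\bM_r\|=o_\PP(\|\bx\|)$. By Gronwall's inequality,
\[
\sup_{r\le k}\|\bX_r-\ee^{r\tbB}\bx\|=o_\PP(\|\bx\|).
\]
Use this together with the Markov property at time $t-k$. Since $k$ is arbitrary, \eqref{PF} shows that $\bX_t/R_t\to\tbu$ in probability on $\cS$. Using it once more, with $\rho_t:=\ee^{sk}R_{t-k}$, we obtain
\[
\sup_{r\le k}\|\bX_{t-r}/\rho_t-\ee^{-sr}\tbu\|\to0,\qquad\gamma(R_t)/\gamma(\rho_t)\to1
\]
in probability on $\cS$. The convergence in \eqref{DA} is locally uniform, so in the same sense
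\[
\sum_\ell\int_0^kX_{t-r,\ell}\,\Psi_\ell\bigl(\ee^{\bar\lambda r}\theta/\gamma(\rho_t)\bigr)\dd r\to\Phi^{(k)}(\theta):=\int_0^k\ee^{-sr}\Psi_\infty(\ee^{\bar\lambda r}\theta)\,\dd r .
\]
Apply Lemma \ref{LB2} to the integrands $\one_{\{R_{t-k}>K_0\}}\one_{(t-k,t]}(r)\,\ee^{\lambda(t-r)}/\gamma(\rho_t)$. It shows that, under $\PP(\cdot\mid\cS)$, the variable $\gamma(R_t)^{-1}\int_{t-k}^t\ee^{\lambda(t-r)}\dd\ip\bv{\bM_r}$ converges to the law with exponent $\Phi^{(k)}$. Since $\Phi^{(k)}\to\Phi$, the convergence in the theorem follows from \eqref{remote} and \eqref{dec}.

Finally, assume the tail condition on $\nu$. With probability tending to one, $\ip\bv\bI$ has no jump of modulus above $\ee^{\delta t/2}$ before time $t$. Its drift and its other jumps have expected total variation $O(t\ee^{\delta t/2})$ on $[0,t]$. Hence $m_t=o_\PP(\ee^{(a^++\delta)t})$, and $m_t/\gamma(R_t)\to0$ in probability on $\cS$.
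\end{proof}

\appendix
\section*{Appendix}

\section{First order growth under logarithmic moments}\label{SA}

We use the following result \cite[Theorems 3.1 and 3.3]{BPP0}, which builds on \cite{KPR}. If $\bX_0$ and $\bI_1$ are integrable, then $\ee^{-st}\bX_t\to W\tbu$ almost surely for some $W\ge0$. If the first condition in \eqref{KS} holds, the convergence is also in $L_1$, so that $\EE W=\ip\bu{\EE\bX_0+s^{-1}\EE\bI_1}$. Otherwise $W=0$ almost surely.

\begin{proof}[\bf Proof of Lemma \ref{LKS}]
If the second condition in \eqref{KS} fails, then $\int_0^\infty\nu(\|\bz\|>k\ee^{st})\,\dd t=\infty$ for every $k$. Hence $\limsup_t\ee^{-st}\|\bX_t\|\ge\limsup_t\ee^{-st}\|\Delta\bI_t\|=\infty$ almost surely.

Suppose that it holds. Let $(T_k,\bz_k)$ be the times and sizes of the jumps of $\bI$ of norm greater than one. By the branching property, $\bX$ has the law of the process
\[
\bX^{(0)}_t+\sum_{k:\,T_k\le t}\bX^{(k)}_{t-T_k}.
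\]
Here, given $\bX_0$ and the $(T_k,\bz_k)$, the summands are independent, $\bX^{(0)}$ is a CBI process started at $\bX_0$ with $\nu$ restricted to the unit ball, and $\bX^{(k)}$ has law $\PP^\circ_{\bz_k}$. The quoted result applies conditionally to each summand.

Conditionally, $\ee^{-st}\sum_{k>n,\,T_k\le t}\ip\bu{\bX^{(k)}_{t-T_k}}$ is a non-negative submartingale. Its mean is at most $\sum_{k>n}\ee^{-sT_k}\ip\bu{\bz_k}$, which tends to zero as $n\to\infty$ by \eqref{imm}. By Doob's inequality its supremum over $t$ tends to zero in probability, and by monotonicity almost surely. So $\ee^{-st}\bX_t$ converges almost surely to the sum of the individual limits. If the first condition in \eqref{KS} fails, all of them vanish. If it holds, non-triviality ensures that one of them is non-zero with positive probability.
\end{proof}

\section{Two lemmas on stochastic integrals}\label{SB}

In this appendix $\bv\in\CC^d$ is arbitrary, $G$ and $\Psi_\ell$ are built from $\bv$ as in Section \ref{S2}, and $G(\infty):=0$. The property $xG(x)\to0$ and the bound \eqref{lip} remain valid. Condition \eqref{KS} is not assumed. For a locally bounded predictable complex process $f$ put $U^f_t:=\int_0^tf_r\,\dd\ip\bv{\bM_r}$.

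\begin{Lem}\label{LB1}
Let $K:=\int_0^\infty\|\bX_r\|G(1/|f_r|)\,\dd r$. For all $\varepsilon,\delta>0$,
\[
\EE\sup_t|U^f_t|\le C\bigl(\sqrt{\EE K}+\EE K\bigr),\qquad
\PP\Bigl(\sup_t|U^f_t|>\varepsilon\Bigr)\le\PP(K\ge\delta)+\frac{C(\sqrt\delta+\delta)}\varepsilon .
\]
If $f$ vanishes on $[0,T]$ and $\bM^\circ$ is obtained by freezing $\bX$ at $\bX_T$, the same bounds hold for the integral with respect to $\ip\bv{\bM-\bM^\circ}$, with $\|\bX_r-\bX_T\|$ in place of $\|\bX_r\|$.
\end{Lem}

\begin{proof}
The Wiener part and the compensated jumps with $|f_r\ip\bv\bz|\le1$ form a local martingale with predictable quadratic variation at most $CK$. Apply Doob's inequality to it. The compensated sum of the other jumps has expected total variation at most $C\,\EE K$. This proves the first bound. The second follows by stopping when the integral defining $K$ reaches $\delta$. For $\bM-\bM^\circ$, use $(\sqrt x-\sqrt y)^2\le|x-y|$ and $\int_0^\infty|\one_{\{w\le x\}}-\one_{\{w\le y\}}|\,\dd w=|x-y|$.
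\end{proof}

\begin{Lem}\label{LB2}
Let $f_n$ be locally bounded predictable processes vanishing after deterministic times $t_n$, with $\sup_{r\le T}|f_n(r)|\to0$ in probability for each $T$. Fix $\theta\in\CC$ and put
\[
A_n(t):=\sum_{\ell=1}^d\int_0^tX_{r,\ell}\,\Psi_\ell\bigl(\overline{f_n(r)}\,\theta\bigr)\,\dd r .
\]
If $A_n(t_n)\to A$ in probability on an event $E\in\cF_\infty$, then for all bounded $\cF_\infty$-measurable $\eta$,
\[
\EE\bigl(\eta\one_E\exp(\ii\theta\cdot U^{f_n}_{t_n})\bigr)\to\EE\bigl(\eta\one_E\,\ee^{-A}\bigr).
\]
\end{Lem}

\begin{proof}
By It\^o's formula, $\mathcal E_n:=\exp(\ii\theta\cdot U^{f_n}+A_n)$ is a local martingale. The process $\Re A_n$ is continuous and non-decreasing. Stopped at $\tau_n:=t_n\wedge\inf\{t:\Re A_n(t)\ge k\}$, the process $\mathcal E_n$ is therefore a martingale bounded by $\ee^k$.

By Lemma \ref{LB1} and \eqref{lip}, $\mathcal E_n(\tau_n\wedge T)\to1$ in probability for each $T$. Hence $\EE(\eta'\mathcal E_n(\tau_n))\to\EE\eta'$ for bounded $\cF_T$-measurable $\eta'$. By approximation in $L_1$, the same holds for all bounded $\cF_\infty$-measurable $\eta'$.

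Take $\eta'=\eta\,\ee^{-A}\one_{E\cap\{\Re A<k\}}$. On $E\cap\{\Re A<k\}$ we have $\ee^{-A}\mathcal E_n(\tau_n)-\exp(\ii\theta\cdot U^{f_n}_{t_n})\to0$ in probability. This proves the assertion with $E\cap\{\Re A<k\}$ in place of $E$. Let $k\to\infty$.
\end{proof}

\end{document}
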